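\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\spin}{$\text{spin}^c$ }
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[The spectral gap without a symplectic form]{The spectral gap of the $\text{spin}^c$ Dirac operator without a symplectic form}
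\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine on which manifolds the spectral gap theorem of Ma and Marinescu holds. The powers $L^k$ of a line bundle on a compact \spin manifold of dimension $2n$ carry connections whose Dirac operators have no odd kernel and a gap of order $k$ if and only if $c_1(L)^n>0$. No symplectic or almost complex structure is needed. On the other hand, the gap is asymptotically at most twice the norm of the curvature, and this bound can be nearly attained if and only if the manifold is symplectic.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X$ be a compact connected \spin manifold of dimension $2n$, without boundary. Fix a hermitian connection on the determinant line bundle, and a hermitian vector bundle $E$ with a hermitian connection. A riemannian metric on $X$ then determines the spinor bundle $S=S^+\oplus S^-$ and its Clifford connection. A hermitian connection $\nabla$ on a line bundle $L$ gives a Dirac operator $D$ on $S\otimes L\otimes E$. We call sections with values in $S^+$ \emph{even} and those with values in $S^-$ \emph{odd}, and we define the \emph{gap} of $\nabla$ by
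\[
\lambda(\nabla)=\inf\big\{\norm{Ds}^2\;:\;s\text{ odd},\ \norm{s}=1\big\}.
\]
If $\lambda(\nabla)>0$, then $\ke D^-=\{0\}$, the dimension of $\ke D$ is the index of $D^+$, and the spectrum of $D^2$ lies in $\{0\}\cup[\lambda(\nabla),+\infty)$.

Suppose that the Chern form of $L$ is a symplectic form $\om$ inducing the orientation. Ma and Marinescu \cite[Theorems 1.1 and 2.5]{MM} proved that the gap of $L^k$ then grows linearly in $k$. It is at least $4\pi k-C$ for an almost K\"ahler metric, whose volume is $\int_Xc_1(L)^n/n!$. Our first result says that, if the connection on $L^k$ may be chosen, only the sign of this number matters.

\begin{theorem}\label{flex}
For a hermitian line bundle $L$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_Xc_1(L)^n>0$.
\item[(ii)] For some metric on $X$ there are hermitian connections $\nabla_k$ on $L^k$ with $\lambda(\nabla_k)\to+\infty$.
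\item[(iii)] For every metric on $X$ there are $c>0$ and hermitian connections $\nabla_k$ on $L^k$ with $\lambda(\nabla_k)\geqslant ck$ for all large $k$.
\end{enumerate}
In this case, for every $\eta\in(0,4\pi)$ there is a metric of volume $\int_Xc_1(L)^n/n!$ for which \emph{(iii)} holds with $c=4\pi-\eta$.
\end{theorem}

The order $k$ is optimal (Remark \ref{order}). The theorem applies to every compact oriented four--manifold with $b^+>0$. Among these are $\C P^2\#\C P^2$, which is not almost complex, and $\C P^2\#\C P^2\#\C P^2$, which is almost complex but not symplectic \cite{Ta}. It also applies to the connected sum of $\C P^n$ with any \spin manifold.

In particular, all these manifolds have Toeplitz matrix approximations of the same size and precision as a symplectic manifold. Let $D_k$ be the Dirac operator of the connection in (iii), let $P_k$ be the orthogonal projection on $\ke D_k$, and put $T_k(f)=P_kfP_k$.

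\begin{corollary}\label{toep}
We have $\dim\ke D_k\sim k^n(\rank E)\int_Xc_1(L)^n/n!$, and for real $f,h\in\mathcal C^\infty(X)$,
\[
\lim_{k\to\infty}\norm{T_k(f)}=\norm{f}_\infty\,,\qquad
\norm{T_k(f)T_k(h)-T_k(fh)}\leqslant\frac{\norm{df}_\infty\norm{dh}_\infty}{ck}\quad(k\gg1).
\]
\end{corollary}

Symplectic geometry reappears when the gap is compared with the curvature. Write the curvature of $\nabla$ as $-iB$, so that $[B]=2\pi c_1(L)$. At each point $B=\sum_{j=1}^nb_j\,e^{2j-1}\wedge e^{2j}$ in some oriented orthonormal basis. Introduce the norms
\[
|B|=\frac1n\sum_j|b_j|\,,\qquad\norm{B}_\infty=\max_X|B|\,.
\]
Let $\Delta\geqslant0$ be the Hodge Laplacian on $2$--forms.

\begin{theorem}\label{rigid}
There is $\e_n>0$, depending only on $n$, with the following property. Given $X$, $E$, a metric and $\eta>0$, there is $\lambda_0$ such that for every hermitian line bundle with connection whose gap $\lambda$ is at least $\lambda_0$:
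\begin{enumerate}
\item[(a)] $\lambda\leqslant(2+\eta)\norm{B}_\infty$;
\item[(b)] if $\lambda\geqslant(2-\e_n)\norm{B}_\infty$, then $e^{-\Delta/\lambda}B$ is a symplectic form which induces the orientation of $X$.
\end{enumerate}
\end{theorem}

No bound on the derivatives of $B$ is assumed. Combined with \cite{MM}, this gives a spectral criterion for the existence of a symplectic structure.

\begin{corollary}\label{crit}
A compact connected oriented manifold of dimension $2n$ has a symplectic form inducing its orientation if and only if it has a \spin structure, a metric and a sequence of line bundles with connections such that $\lambda_k\to+\infty$ and $\lambda_k\geqslant(2-\e_n)\norm{B_k}_\infty$.
\end{corollary}

For positive holomorphic line bundles the gap is due to Bismut and Vasserot \cite{BV}. On symplectic manifolds, Guillemin and Uribe \cite{GU} found the gap of the renormalized Bochner Laplacian, and the vanishing of $\ke D_k^-$ was obtained in \cite{BU}, \cite{Br}. The gap of \cite{MM} is the starting point of the Bergman kernel expansion \cite{DLM} and of Berezin--Toeplitz quantization \cite{MM2}. Extensions to semipositive curvature on Riemann surfaces and to sequences of line bundles are in \cite{MS}, \cite{LMMW}. All these works assume that the curvature is positive or semipositive. Without such an assumption, Anghel \cite{An} and Maier \cite{Mai} proved generic vanishing theorems in dimension at most four, which give no lower bound for the gap.

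Our proof of Theorem \ref{flex} has two ingredients. First, rapidly oscillating connections can imitate any term of order zero. Second, such a term can transport index along an arbitrarily thin tube. We start from a closed form with $\om^n\geqslant0$. Many tubes begin where $\om$ is degenerate, and their initial ends act on odd spinors as small obstacles. They finish where $\om$ is symplectic, and there the odd zero modes which they create are cancelled against states of the lowest Landau level.

Several tools are borrowed. The corrector in Lemma \ref{osc} is that of periodic homogenization \cite{BLP}. The tube is an instance of spectral flow \cite{APS}, through zero modes similar to those of Loss and Yau \cite{LY}. Raising the spectrum by small obstacles goes back to Rauch and Taylor \cite{RT}. The perturbation argument in Proposition \ref{sink} is as in \cite{An}, \cite{Mai}, and the twisting arguments of Section \ref{s4} follow Gromov--Lawson \cite{GL} and Vafa--Witten \cite{VW}. For a bound of the type (a) for two--dimensional periodic systems, see Onishi and Fu \cite{OF}.

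Section \ref{s2} leads to the main technical statement, Theorem \ref{main}, which converts certain singular potentials into smooth connections. Section \ref{s3} treats the two ends of a tube in $\R^{2n}$. Theorem \ref{flex} and Corollary \ref{toep} are proved in Section \ref{s4}, and Theorem \ref{rigid} and Corollary \ref{crit} in Section \ref{s5}.

\section{Potentials and connections}\label{s2}

The Clifford action is skew--adjoint, with $\cl(v)^2=-|v|^2$. In an oriented orthonormal basis which puts $B$ in normal form, set $\sigma_j=i\,\cl(e_{2j-1})\cl(e_{2j})$. These are commuting involutions, and $\sigma_1\cdots\sigma_n=\pm1$ on $S^\pm$. The Lichnerowicz formula reads
\begin{equation}\label{lich}
D^2=\nabla^*\nabla-\sum_jb_j\sigma_j+O(1),
\end{equation}
where $O(1)$ is an endomorphism which does not depend on $(L,\nabla)$.

For a constant form $B$ on $\R^{2n}$, let $D_B$ be the corresponding Dirac operator. Thus $D_0$ is the flat one. Formula \eqref{lich} becomes $D_B^2=\sum_j(\Delta_j-b_j\sigma_j)$, where $\Delta_j$ is the magnetic Laplacian of the $j$--th plane, whose spectrum starts at $|b_j|$. If $B^n<0$, there are odd Gaussian zero modes. If $B^n\geqslant0$, we choose the basis so that $0\leqslant b_1\leqslant\dots\leqslant b_n$. On $S^-$ some $\sigma_j$ equals $-1$. Hence the odd spectrum starts at $2b_1$, and $D_B^2\geqslant\Delta_1+b_1$ on odd spinors. For odd $s$ with compact support we get
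\begin{equation}\label{const}
\norm{D_Bs}^2\geqslant2b_1\norm{s}^2,\qquad\norm{D_Bs}\geqslant\norm{\nabla_{e_1}s}.
\end{equation}

We write $\norm{s}_U$ for the $L^2$ norm on a set $U$, and $\norm{s}_1=\norm{s}+\norm{\nabla s}$. A \emph{potential} is a section $V$ of $\Hom(S^-,S^+)$. For $T=D^-+V$ we put $\mu(T)=\inf\norm{Ts}/\norm{s}$, the infimum being over odd $s\ne0$ in the Sobolev space $H^1$. If real functions $\theta_a$ satisfy $\sum_a\theta_a^2=1$, then
\begin{equation}\label{ims}
\norm{Ts}^2=\sum_a\norm{T(\theta_as)}^2-\int\sum_a|d\theta_a|^2\,|s|^2 .
\end{equation}
We shall also use strong unique continuation \cite{DO}, \cite{KY}: on a connected open subset of $\R^{2n}$, a solution $\psi\in H^1_{\rm loc}$ of $|D_0\psi|\leqslant q\,|\psi|$, with $q$ locally bounded, is zero if it vanishes to infinite order at one point.

\begin{lemma}\label{osc}
For every continuous potential $V$ on $X$ and $\eta>0$, there is a smooth real $1$--form $a$ with $\mu(D^-+i\cl(a))\geqslant\mu(D^-+V)-\eta$.
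\end{lemma}

\begin{proof}
We may assume that $V$ is smooth. Let $\mathcal V_p$ be the real vector space of sums $\sum_{q=1}^pi^q\cl(\alpha_q)$, with $\alpha_q$ a smooth real form of degree $2q-1$. Then $\mathcal V_n$ consists of all smooth self--adjoint odd endomorphisms of $S$, and their restrictions to $S^-$ are all smooth potentials. So it suffices to show that the supremum of $\mu(D^-+V)$ over $\mathcal V_{p+1}$ equals the supremum over $\mathcal V_p$.

By a partition of unity and the Gram--Schmidt process, a real form of degree $2p+1$ is a finite sum of terms $d\xi\wedge\alpha_1\wedge\dots\wedge\alpha_{2p}$. Here $\xi$ is a coordinate in a chart, the $1$--forms $\alpha_j$ have compact support in the chart, and the factors are pairwise orthogonal. Therefore an element of $\mathcal V_{p+1}$ is, modulo $\mathcal V_p$, a finite sum of terms
\[
U=U_1\,\cl(d\xi)^{-1}U_2\,,
\]
where $U_1,U_2\in\mathcal V_p$ have compact support in the chart, and $U_1$, $U_2$, $\cl(d\xi)$ anticommute. Put
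\[
V_N=\sqrt N\,(U_1\cos N\xi+U_2\sin N\xi)\in\mathcal V_p\,.
\]
We claim that for every $T=D^-+V'$ with $V'$ smooth,
\begin{equation}\label{hom}
\liminf_{N\to\infty}\mu(T+V_N)\geqslant\mu(T+U).
\end{equation}
The lemma follows by removing the terms $U$ one after the other.

Let $K_N=\cl(d\xi)^{-1}(U_2\cos N\xi-U_1\sin N\xi)$. Then $\sum_j\cl(e_j)\nabla_{e_j}K_N=-\sqrt N\,V_N+O(1)$. So for $s=(1+N^{-1/2}K_N)u$ the terms of size $\sqrt N$ cancel, and
\[
(T+V_N)s=Tu+N^{-1/2}V_NK_Nu+O\big(N^{-1/2}(|u|+|\nabla u|)\big).
\]
The potentials $N^{-1/2}V_NK_N$ are uniformly bounded. They converge weakly to $\frac12\big(U_1\cl(d\xi)^{-1}U_2-U_2\cl(d\xi)^{-1}U_1\big)=U$.

Suppose that $\norm{s_N}=1$ and that $\norm{(T+V_N)s_N}$ is bounded. By the elliptic estimate for $T$, the corresponding $u_N$ are bounded in $H^1$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to some $u$ of norm $1$. Along it $(T+V_N)s_N\to(T+U)u$ weakly. This proves \eqref{hom}.
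\end{proof}

In the rest of this section and in Section \ref{s3} we assume $n\geqslant2$. Write $\R^{2n}=\R_y\times\R^d_z$, with $d=2n-1\geqslant3$. On odd spinors,
\[
D_0=\cl(dy)(\partial_y+H),\qquad H=\sum_j\gamma_j\partial_{z_j},\qquad\gamma_j=-\cl(dy)\cl(dz_j).
\]
The operator $H$ is symmetric on $\R^d$, and $\norm{Hu}=\norm{\nabla_zu}$. For a real function $W(y,z)$ set $T_W=D_0-W\cl(dy)$. Integration by parts gives
\begin{equation}\label{carl}
\norm{T_Ws}^2=\norm{\partial_ys}^2+\norm{(H-W)s}^2+\int(\partial_yW)\,|s|^2 .
\end{equation}
Our functions $W$ will be Lipschitz in $y$ for $z\ne0$, with $|W|\leqslant C|z|^{-1}$ and $|\partial_yW|\leqslant C|z|^{-2}$. Since $d\geqslant3$, formula \eqref{carl} then holds for $s\in\mathcal C^\infty_c$. When $W$ has compact support, it also holds for $s=u+\phi$ with $u\in\mathcal C_c^\infty$ and $\phi$ constant. Recall Hardy's inequality $\norm{u/|z|}\leqslant2\norm{\nabla_zu}$.

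\begin{lemma}\label{res}
There are a radial function $\chi\geqslant0$ in $\mathcal C_c^\infty(\{|z|<1\})$ and numbers $t_1>1$, $c_0\in(0,1]$ such that, for $u\in\mathcal C_c^\infty(\R^d,S^-)$ and $\phi\in S^-$,
\begin{align}
\norm{(H-\chi)(u+\phi)}&\geqslant c_0|\phi|,\label{res1}\\
\norm{(H-t_1\chi)u}&\geqslant c_0\norm{\nabla_zu}.\label{res2}
\end{align}
\end{lemma}

\begin{proof}
Put $r=|z|$ and $\psi=f(r)\phi+h(r)\sum_j(z_j/r)\gamma_j\phi$. For a radial function $\chi_*$, the equation $H\psi=t\chi_*\psi$ reads
\[
f'=t\chi_*h,\qquad h'+\frac{d-1}{r}\,h=-t\chi_*f .
\]
Take the regular solution with $f(0)=1$. If $\chi_*=1$ on $[0,1]$, then $f$ is the radial eigenfunction of the Laplacian with eigenvalue $t^2$, so $f(1)<0$ for some $t>0$. This persists for a smooth $\chi_*$ with values in $[0,1]$, supported in $r<1$ and equal to $1$ on a large enough ball. Since $f(1)=1$ for $t=0$, there is $t>0$ with $f(1)=0$. Put $\chi=t\chi_*$.

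Then $h(1)\ne0$, and for $r\geqslant1$ we have $f=0$ and $h=h(1)r^{1-d}$. So $\norm{\psi}=C|\phi|<\infty$. As $(H-\chi)\psi=0$,
\[
\int\big\langle(H-\chi)(u+\phi),\psi\big\rangle=-|\phi|^2\int\chi f\,dz=\operatorname{vol}(S^{d-1})\,h(1)\,|\phi|^2 .
\]
This gives \eqref{res1}.

Next, $H$ is an isometry from the completion of $\mathcal C_c^\infty$ for the norm $\norm{\nabla_zu}$ onto $L^2$, and multiplication by $\chi$ is compact between these spaces. Hence $H-t\chi$ is invertible for $t$ outside a discrete set. This gives \eqref{res2}.
\end{proof}

Put $\chi_\rho(z)=\rho^{-1}\chi(z/\rho)$ for $\rho>0$, and $\chi_0=0$. By scaling, \eqref{res2} holds for every $\chi_\rho$. Moreover $|\chi_\rho|\leqslant C|z|^{-1}$ and $|\partial_\rho\chi_\rho|\leqslant C|z|^{-2}$. By Hardy's inequality we can fix $\kappa\in(0,1)$ with the following property. If $\rho(y)\geqslant0$ is $\kappa$--Lipschitz and $W=t_1\chi_{\rho(y)}(z)$, then for almost every $y$
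\begin{equation}\label{slow}
\int_{\R^d}|\partial_yW|\,|u|^2\,dz\leqslant\frac{c_0^2}{8}\int_{\R^d}|\nabla_zu|^2\,dz .
\end{equation}
By \eqref{carl} and \eqref{res2}, such a \emph{tube} satisfies
\begin{equation}\label{tube}
\norm{T_Wu}\geqslant\tfrac12c_0\norm{\nabla u},\qquad u\in\mathcal C_c^\infty(\R^{2n},S^-).
\end{equation}
The constant does not depend on the radius $\rho$, which may even vanish.

\begin{defn}\label{tips}
Let $y_\pm=\max(\pm y,0)$. A potential has an \emph{outgoing tip} at $p\in X$ if it equals $-t_1\chi_{\kappa y_-}(z)\,\cl(dy)$ near $p$, where $(y,z)$ are Fermi coordinates along a geodesic, with origin at $p$. It has an \emph{incoming tip} at $p$ if the same holds with $y_+$. A potential is \emph{balanced} if it is continuous except at finitely many tips, and has as many outgoing as incoming tips.
\end{defn}

Near a tip the potential is homogeneous of degree $-1$. So it is bounded from $H^1$ to $L^2$, and the definition is compatible with constant rescalings of the metric.

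\begin{theorem}\label{main}
Let $V$ be a balanced potential and $\eta>0$. There is a smooth hermitian connection $\nabla'$ on $L$ with $\lambda(\nabla')^{1/2}\geqslant\mu(D^-+V)-\eta$.
\end{theorem}

\begin{proof}
Pair each outgoing tip $p$ with an incoming tip $q$. Join them by a smooth embedded arc, parametrized by arclength $y\in[0,l]$, which leaves $p$ along the positive $y$--axis and reaches $q$ along the negative $y$--axis. Since $\dim X\geqslant3$, the arcs can be chosen disjoint.

Prolong each arc slightly along the two axes, and use Fermi coordinates $(y,z)$ along it. Near the arc, $V$ is the sum of a continuous potential and of $-t_1\chi_{\rho(y)}(z)\cl(dy)$, where $\rho(y)=\kappa\operatorname{dist}(y,[0,l])$. For small $\tau>0$ replace $\rho$ by $\max(\rho,\tau)$. We obtain a continuous potential $V_\tau$, equal to $V$ outside a neighbourhood of the arcs which shrinks as $\tau\to0$.

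Put $T_\tau=D^-+V_\tau$. On a ball of small radius $r$ centred on an arc, $T_\tau$ differs from a flat tube operator by three terms: a first order operator with coefficients $O(r)$, a potential $O(r/|z|)$, and a bounded term of order zero. These bounds are uniform in $\tau$. By \eqref{tube}, Hardy's inequality and a partition of unity,
\[
\norm{s}_1\leqslant C\big(\norm{T_\tau s}+\norm{s}\big),
\]
with $C$ independent of $\tau$.

Suppose that $\norm{s_\tau}=1$ and that $\norm{T_\tau s_\tau}$ stays bounded as $\tau\to0$. Along a subsequence, $s_\tau$ converges to some $s$ weakly in $H^1$ and strongly in $L^2$, and $T_\tau s_\tau$ converges weakly in $L^2$. Its limit equals $(D^-+V)s$ outside the arcs, hence almost everywhere. Thus $\liminf\mu(T_\tau)\geqslant\mu(D^-+V)$. We conclude by applying Lemma \ref{osc} to $V_\tau$, with $\nabla'=\nabla+ia$.
\end{proof}

\section{Model operators}\label{s3}

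We work on $\R^{2n}$, and $\B_r(p)$ is the ball of radius $r$ and centre $p$, with $\B_r=\B_r(0)$. The spinors $s$ are odd.

\subsection{The outgoing end}
Let $\rho(y)=\min(1,\kappa y_-)$. Let $t(y)$ be a nondecreasing Lipschitz function which vanishes for $y\ll0$, equals $1$ on an interval $I$, and equals $t_1$ for $y\geqslant-1/\kappa$. The function $W=t(y)\chi_{\rho(y)}(z)$ has compact support. For $\e>0$ put
\[
V_\e(x)=-\e^{-1}W(x/\e)\,\cl(dy).
\]
This potential has an outgoing tip at $0$. It is supported in $\B_{C\e}$, and $\norm{V_\e}_{L^2}=C\e^{n-1}$. The next lemma says that it acts as an obstacle.

\begin{lemma}\label{obst}
If $I$ is long enough, there is $C$ such that for all $\e>0$ and $s=u+\phi$, with $u\in H^1(\R^{2n})$ and $\phi$ constant,
\begin{equation}\label{obst1}
\norm{V_\e s}+\e^{-1}\norm{s}_{\B_\e}\leqslant C\norm{(D_0+V_\e)s}.
\end{equation}
\end{lemma}

\begin{proof}
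By scaling and density we may take $\e=1$ and $u\in\mathcal C_c^\infty$. We bound the last two terms of \eqref{carl} on each slice $\{y\}\times\R^d$.

For $y>-1/\kappa$, by \eqref{res2} and \eqref{slow}, their sum is at least
\[
\tfrac12\norm{(H-W)u}^2-\norm{W\phi}^2-2\int|\partial_yW|\big(|u|^2+|\phi|^2\big)
\geqslant\tfrac14c_0^2\norm{\nabla_zu}^2-C|\phi|^2 .
\]
Here $C$ does not depend on $I$, and the last term is absent for $y>0$. For $y<-1/\kappa$ we have $\partial_yW\geqslant0$, and for $y\in I$ we have \eqref{res1}. So if $I$ is long enough,
\[
\norm{T_Ws}^2\geqslant\norm{\partial_yu}^2+|\phi|^2+\tfrac14c_0^2\norm{\nabla_zu}^2_{\{y>-1/\kappa\}}+\tfrac12\norm{(H-W)s}^2_{\{y<-1/\kappa\}} .
\]
Fix such an $I$. By Hardy's inequality, $\norm{T_Ws}$ controls the norm of $u/|z|$ on $\{y>-1/\kappa\}$. Integrating $\partial_yu$ in $y$, we see that it also controls the norm of $u$ on any fixed bounded set. Since $W\in L^2$, $|W|\leqslant C/|z|$, and $W$ is bounded on $\{y<-1/\kappa\}$, we obtain \eqref{obst1}.
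\end{proof}

Now let $B$ be constant. In the radial gauge centred at the origin, $D_B=D_0+a$ with $|a|\leqslant C|B|$ on $\B_1$. Let $G_0$ be convolution with the fundamental solution of $D_0$. Then $\norm{\nabla G_0f}=\norm{f}$. Hardy's inequality on $\R^{2n}$ and its dual give $\norm{G_0f/|x|}\leqslant C\norm{f}$ and $\norm{G_0f}\leqslant C\norm{\,|x|f}$.

Hence there is $b_0>0$, depending only on $n$, with the following property. For $|B|\leqslant b_0$ and $r\leqslant1$, the operator $(1+G_0a)^{-1}G_0$ is a right inverse of $D_B$ on $\B_r$, and it satisfies the same bounds up to a constant. Applying it to $D_Bs$, we decompose any $s\in H^1(\B_r)$ as
\begin{equation}\label{dec}
s=u+h,\quad D_Bh=0,\quad\norm{u}\leqslant C\norm{\,|x|D_Bs},\quad\norm{u/|x|}\leqslant C\norm{D_Bs},
\end{equation}
with norms taken on $\B_r$. By interior regularity,
\begin{equation}\label{reg}
|h(x)-h(0)|\leqslant C_r\,|x|\,\norm{h}_{\B_r},\qquad x\in\B_{r/2}.
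\end{equation}

\begin{lemma}\label{loc}
Let $|B|\leqslant b_0$ and $s\in H^1(\B_1)$. For $r\leqslant1$, and $\e$ small in terms of $r$,
\begin{equation}\label{loc1}
\norm{V_\e s}+\e^{-1}\norm{s}_{\B_\e}\leqslant C_r\big(\norm{(D_B+V_\e)s}_{\B_r}+\e^n\norm{s}_{\B_r}\big).
\end{equation}
For $\e\leqslant\delta<1/4$, with $C$ depending only on $n$,
\begin{equation}\label{loc2}
\norm{s}_{\B_{2\delta}}\leqslant C\e^{1-n}\big(\norm{D_Bs}_{\B_1}+\e^{-1}\norm{s}_{\B_\e}\big)+C\delta^{n+1}\norm{s}_{\B_1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=(D_B+V_\e)s$, use \eqref{dec} on $\B_r$, and let $\phi=h(0)$. Then $\norm{u}\leqslant C(\norm{f}+\e\norm{V_\e s})$. Let $\theta\in\mathcal C_c^\infty(\B_r)$ equal $1$ on $\B_{r/2}$. Since $D_Bu=f-V_\e s$,
\[
(D_0+V_\e)(\theta u+\phi)=\theta f-V_\e(h-\phi)+\big(\cl(d\theta)-\theta a\big)u .
\]
By \eqref{reg}, $\norm{V_\e(h-\phi)}+\e^{-1}\norm{h-\phi}_{\B_\e}\leqslant C_r\e^n\norm{h}$. On $\B_{r/2}$ we have $s=(\theta u+\phi)+(h-\phi)$. So Lemma \ref{obst}, applied to $\theta u+\phi$, gives
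\[
\norm{V_\e s}+\e^{-1}\norm{s}_{\B_\e}\leqslant C_r\big(\norm{f}+\e\norm{V_\e s}+\e^n\norm{s}\big).
\]
For small $\e$ this is \eqref{loc1}.

For \eqref{loc2}, use \eqref{dec} and \eqref{reg} with $r=1$. They give
\begin{align*}
\norm{s}_{\B_{2\delta}}&\leqslant C\big(\norm{D_Bs}+\delta^n|h(0)|+\delta^{n+1}\norm{h}\big),\\
|h(0)|&\leqslant C\e^{-n}\big(\norm{s}_{\B_\e}+\e\norm{D_Bs}\big)+C\e\norm{h}.
\end{align*}
It remains to use $\norm{h}\leqslant\norm{s}+C\norm{D_Bs}$.
\end{proof}

We now show that obstacles of arbitrarily small density open a gap when $B^n\geqslant0$. It is essential that $\delta$ below does not depend on $R$.

\begin{proposition}\label{array}
For $\alpha>0$ there is $\delta\in(0,1/4)$ such that, for all $\beta>0$ and $R\geqslant1$, there are $\e,c>0$ with the following property. Let $B$ be constant, with $|B|\leqslant b_0$ and $B^n\geqslant0$. Let $\mathcal P$ be a finite $\delta/2$--separated set. Let $V$ be a sum of copies of $V_\e$, one centred at each point of $\mathcal P$, with arbitrary axes. Let $s\in\mathcal C_c^\infty$, and assume one of the following, in the notation of \eqref{const}:
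\begin{enumerate}
\item[(1)] $b_1\geqslant\beta$;
\item[(2)] there is an affine function $\ell$, with $|d\ell|\leqslant1$ and $|d\ell(e_1)|\geqslant\alpha$, such that the balls $\B_{2\delta}(p)$, $p\in\mathcal P$, cover the intersection of $\supp s$ with $\Sigma=\{\ell\in R\Z+[0,1]\}$.
\end{enumerate}
Then $\norm{(D_B+V)s}\geqslant c\norm{s}_1$.
\end{proposition}

\begin{proof}
Put $Q^2=\norm{D_Bs}^2+\e^{-2}\sum_p\norm{s}^2_{\B_\e(p)}$. Squaring \eqref{loc1} and summing over the disjoint balls $\B_{\delta/4}(p)$, we get
\begin{equation}\label{arr1}
Q\leqslant C_\delta\big(\norm{(D_B+V)s}+\e^n\norm{s}\big).
\end{equation}
We claim that
\begin{equation}\label{arr2}
\norm{s}\leqslant C'\e^{1-n}Q,
\end{equation}
with $C'$ independent of $\e$. In case (1) this follows from \eqref{const}.

In case (2), let $\Sigma'=\{\ell\in R\Z+[-2,3]\}$. Square \eqref{loc2} and sum over those $p$ for which $\B_{2\delta}(p)$ meets $\Sigma$. The balls $\B_1(p)$ lie in $\Sigma'$ and overlap at most $C\delta^{-2n}$ times. Hence
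\[
\norm{s}_\Sigma\leqslant C_\delta\,\e^{1-n}Q+C\delta\norm{s}_{\Sigma'},
\]
where $C$ depends only on $n$. Apply the one--dimensional Poincar\'e inequality to $|s|$ on the lines parallel to $e_1$. Since $\norm{\nabla_{e_1}s}\leqslant Q$ by \eqref{const}, we obtain
\[
\norm{s}_{\Sigma'}\leqslant C_\alpha\big(\norm{s}_\Sigma+Q\big),\qquad\norm{s}\leqslant C_{\alpha,R}\big(\norm{s}_\Sigma+Q\big).
\]
Choosing $\delta$ with $CC_\alpha\delta\leqslant1/2$ gives \eqref{arr2}.

By \eqref{arr1} and \eqref{arr2}, $\norm{s}\leqslant C'C_\delta\big(\e^{1-n}\norm{(D_B+V)s}+\e\norm{s}\big)$. We fix $\e$ so small that the last term is absorbed. Then \eqref{arr1} bounds $\norm{D_Bs}$, and \eqref{lich} bounds $\norm{\nabla s}$.
\end{proof}

\subsection{The incoming end}

\begin{proposition}\label{sink}
Let $B$ be constant with $B^n>0$. There are $c_*>0$ and a compactly supported potential $V_*$, smooth except for an incoming tip at $0$, such that $\norm{(D_B+V_*)s}\geqslant c_*\norm{s}_1$ for $s\in\mathcal C_c^\infty$.
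\end{proposition}

\begin{proof}
Let $V$ be any compactly supported potential which is smooth except for an incoming tip at $0$. Consider $T=D_B+V$ as a bounded operator to $L^2$ from the completion of $\mathcal C_c^\infty$ for $\norm{\cdot}_1$. Use \eqref{tube} near $0$, \eqref{lich} and \eqref{const} near infinity, and ellipticity in between. We get $\norm{s}_1\leqslant C(\norm{Ts}+\norm{s}_{\B_r})$ for some $r$. So $T$ has closed range and finite dimensional kernel.

The operator $T$ is not surjective. Otherwise every even $\psi\in L^2$ would be $Ts$ with $\norm{s}_1\leqslant C\norm{\psi}$. For $\psi\in\ke D_B$ this gives
\[
\norm{\psi}^2=(Vs,\psi)\leqslant C\norm{\psi}\,\norm{\psi}_{\supp V},
\]
which fails for a Gaussian zero mode centred far away.

Choose $V_*$ so that $\dim\ke T$ is minimal, and suppose that $0\ne s\in\ke T$. Let $\psi\ne0$ be orthogonal to the range. By unique continuation, $s$ and $\psi$ are nonzero on dense open subsets of $\R^{2n}\smallsetminus\{0\}$. So there is a smooth potential $U$, with compact support away from $0$, such that $(Us,\psi)\ne0$.

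Unit vectors in $\ke(T+\tau U)$ are at distance $O(\tau)$ from $\ke T$. By minimality these two spaces have the same dimension for small $\tau$. Hence there are $s_\tau\in\ke(T+\tau U)$ with $s_\tau\to s$. But $0=((T+\tau U)s_\tau,\psi)=\tau(Us_\tau,\psi)$, which is a contradiction. Thus $T$ is injective, and it has closed range.
\end{proof}

\section{Applications of Theorem \ref{main}}\label{s4}

We begin with a remark on twisting. Let $F\subset X\times\C^N$ be the image of a smooth orthogonal projection $\Pi$, with the induced connection. The twisted Dirac operator is $D_F=\Pi D\Pi$, and $(1-\Pi)Ds=\cl(d\Pi)s$ if $\Pi s=s$. Therefore
\begin{equation}\label{twist}
\mu(D_F^-)\geqslant\lambda(\nabla)^{1/2}-C_n\norm{d\Pi}_\infty .
\end{equation}

\begin{lemma}\label{peak}
There are $C_n$, depending only on $n$, and $r_0>0$, depending only on the metric, with the following property. Let $\nabla$ have gap $\lambda>0$, and let $C_n\lambda^{-1/2}\leqslant r\leqslant r_0$. For every geodesic ball $U$ of radius $r$ there is $\psi\in\ke D$ with $\norm{\psi}=1$ and $\norm{\psi}_{X\smallsetminus U}\leqslant C_n/(r\sqrt\lambda)$.
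\end{lemma}

\begin{proof}
Fix a bundle on $S^{2n}$ with $\int\ch<0$, and transplant it to the concentric ball $\frac12U$ by the exponential map. We get a bundle $F$ as above, with $\Pi$ constant outside $\frac12U$ and $\norm{d\Pi}_\infty\leqslant C/r$. If $r\sqrt\lambda$ is large, \eqref{twist} gives $\mu(D_F^-)\geqslant\sqrt\lambda/2$. The Atiyah--Singer theorem then shows that $\dim\ke D_F<(\rank F)\dim\ke D$.

Let $\theta$ vanish on $\frac12U$ and equal $1$ outside $U$, with $|d\theta|\leqslant3/r$. By the dimension count, there is a nonzero $\psi\in(\ke D)^{\rank F}$ such that $\theta\psi$ is orthogonal to $\ke D_F$. So
\[
\tfrac12\sqrt\lambda\,\norm{\theta\psi}\leqslant\norm{D_F(\theta\psi)}\leqslant3r^{-1}\norm{\psi}.
\]
One of the components of $\psi$, once normalized, has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Clearly (iii) implies (ii).

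Assume (ii). By \eqref{twist}, for every bundle $F$ the index of $D_k^+$ twisted by $F$ is nonnegative for large $k$. Let $j\geqslant0$ be maximal with $c_1(L)^j\ne0$ in rational cohomology. If $j=n$, we get (i) by taking $F$ trivial. If $j<n$, choose a rational class $\zeta$ of degree $2n-2j$ with $\int_Xc_1(L)^j\zeta<0$. For every sufficiently divisible $m$ there is a bundle $F$ of rank $n$ with $\ch F=n+m\zeta$. The twisted index is a polynomial in $k$ of degree at most $j$, and for large $m$ its coefficient of $k^j$ is negative. This is a contradiction.

Assume (i). If $n=1$, the class $c_1(L)$ contains a positive multiple of the area form, and all the assertions follow from \cite{MM}. So let $n\geqslant2$, and let $g$ be any metric.

\medskip\noindent\emph{Step 1. The initial connection.}
Write $L=f^*\mathcal O(1)$, where $f:X\to\C P^n$ has degree $\int_Xc_1(L)^n$. By a theorem of Hopf (see \cite{Ep}), $f$ is homotopic to a smooth map with a regular value all of whose preimages are positive. Take this value as the origin of an affine chart $\C^n$.

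Let $v$ be a smooth plurisubharmonic function on $\C^n$, equal to $\log|w|^2$ outside a small ball around $0$. The form $\frac{i}{2\pi}\partial\overline\partial v$ extends smoothly to $\C P^n$ and represents $c_1(\mathcal O(1))$. Its $n$--th power is nonnegative and supported in the small ball. So its pull--back $\om$ represents $c_1(L)$ and satisfies $\om^n\geqslant0$.

Give $L$ a connection with Chern form $\om$, and give $L^k$ the induced one. Let $\Omega=\{\om^n>0\}$, and fix any compact set $K\subsetneq\Omega$.

We use the metric $g_k=Mk\,g$, where $M$ is fixed so that $B=2\pi k\om$ satisfies $|B|\leqslant b_0$ for $g_k$. Until the end of Step 4, distances, norms and the Dirac operator $D$ refer to $g_k$. On a ball of fixed radius about $x$, in normal coordinates and radial trivializations, $D$ differs from $\rank E$ copies of $D_{B(x)}$ by a first order operator. The coefficients of this operator tend to $0$ as $k\to\infty$, uniformly in $x$.

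We transplant the potentials of Section \ref{s3} to $X$ by Fermi coordinates centred at their tips. They satisfy $|V|\leqslant C|x|^{-1}$ and $|\nabla V|\leqslant C|x|^{-2}$. So in the normal coordinates above, a transplanted potential with tip $p$ differs from a Euclidean copy by $o(1)/|x-p|$. By Hardy's inequality, all these errors tend to $0$ as operators from $H^1$ to $L^2$.

For fixed $r$ and large $k$, there are functions $\theta_a$ as in \eqref{ims}, supported in balls of radius $r$, with $\sum|d\theta_a|^2\leqslant C_nr^{-2}$.

\medskip\noindent\emph{Step 2. Room for incoming tips.}
Choose $x_*\in\Omega\smallsetminus K$ and an oriented orthonormal frame near it. Apply Proposition \ref{sink} to $B(x_*)$. We decrease $c_*$ so that its estimate also holds without $V_*$. Fix $R_0$ such that $\supp V_*\subset\B_{R_0}$ and $C_nR_0^{-2}\leqslant c_*^2/8$.

Let $O'\Subset O\Subset\Omega\smallsetminus K$ be neighbourhoods of $x_*$, independent of $k$. We take them so small that, for $x\in O$, the operators $D_{B(x)}$ and $D_{B(x_*)}$ differ by at most $c_*/4$ on $\B_{3R_0}$. Using the frame, place copies of $V_*$ at the points of any $10R_0$--separated subset of $O'$, and let $V$ be their sum.

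A ball of radius $R_0$ meets at most one copy. So for large $k$ we have $\norm{(D+V)s}\geqslant\frac12c_*\norm{s}$ when $s$ is supported in $O$ and in such a ball. By \eqref{ims},
\begin{equation}\label{inO}
\norm{(D+V)s}^2\geqslant\tfrac18c_*^2\norm{s}^2\qquad\text{if }\supp s\subset O .
\end{equation}
There is $c_1>0$ such that any number of copies up to $c_1k^n$ can be placed in this way.

\medskip\noindent\emph{Step 3. The outgoing tips.}
Choose Morse functions $\xi_1,\dots,\xi_N$ on $X$, with $|d\xi_i|_g\leqslant1$, whose differentials span $T^*X$. There is $\alpha>0$ such that $\max_i|d\xi_i(e)|\geqslant\alpha$ for every $g$--unit vector $e$. Let $\delta$ be given by Proposition \ref{array}.

Choose open sets $\Omega'\Subset\Omega''\Subset\Omega$ with $K\cup\overline O\subset\Omega'$. Let $\mathcal P_k$ be a maximal $\delta$--separated subset of
\[
\bigcup_i\big\{\sqrt{Mk}\,\xi_i\in R\Z+[-1,2]\big\}\smallsetminus\Omega' .
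\]
The image of the volume measure under $\xi_i$ is absolutely continuous. So for $R\geqslant5$, the set $\{\sqrt{Mk}\,\xi_i\in R\Z+[-2,3]\}$ occupies a fraction of $X$ which tends to $5/R$. It follows that $\#\mathcal P_k\leqslant C\delta^{-2n}k^n/R$ for large $k$, with $C$ independent of $R$. Fix $R$ so that this is at most $c_1k^n$.

Let $\beta=\inf_{\Omega''}b_1>0$, and take $\e$ from Proposition \ref{array}. Define $V_k$ as the sum of a copy of $V_\e$ at each point of $\mathcal P_k$ and of $\#\mathcal P_k$ copies of $V_*$ placed as in Step 2. For large $k$, this potential is balanced and vanishes near $K$, and no copy of $V_\e$ meets $O$.

\medskip\noindent\emph{Step 4. The gap.}
Fix $r$, let $k$ be large, and let $s$ be supported in the ball of radius $r$ about $x$. There are three cases.

If the ball meets a copy of $V_*$, then it lies in $O$, and \eqref{inO} applies.

If it meets no copy of $V_*$ but meets $\Omega'$, then $x\in\Omega''$, and case (1) of Proposition \ref{array} applies.

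Otherwise case (2) applies. We take for $\ell$ the first order Taylor polynomial of $\sqrt{Mk}\,\xi_i$ at $x$, where $i$ is chosen so that $|d\ell(e_1)|\geqslant\alpha$.

In view of Step 1, in each case $\norm{(D+V_k)s}\geqslant c_2\norm{s}$, with $c_2>0$ independent of $r$ and $k$. Taking $r$ large in \eqref{ims}, we get $\mu(D^-+V_k)\geqslant c_2/2$ for large $k$. By Theorem \ref{main} there is a connection $\nabla_k$ whose gap for $g_k$ is at least $c_2^2/9$. Its gap for $g$ is at least $Mc_2^2k/9$. This proves (iii).

\medskip\noindent\emph{Step 5. The constant $4\pi$.}
Given $\eta'>0$, choose $K$ and a compact set $K'$ in its interior such that $\int_{K'}\om^n\geqslant(1-\eta')\int_X\om^n$. Choose $g$ compatible with $\om$ near $K$. Scaled back to $g$, Steps 1--4 give balanced potentials $V_k$, vanishing near $K$, with $\mu(D^-+V_k)^2\geqslant c_3k$.

Let $g'=\varphi g$, where $0<\varphi\leqslant1$ is smooth, $\varphi=1$ on $K'$, and $\varphi$ equals a constant $\varphi_0\leqslant c_3/4\pi$ on a neighbourhood $U$ of $X\smallsetminus\operatorname{int}K$. Let $T$ be the sum of the Dirac operator of $g'$ and of the balanced potential $\varphi_0^{-1/2}V_k$.

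If $s$ is supported in $U$, then $\norm{Ts}^2\geqslant4\pi k\norm{s}^2$. On $K$ there is no potential, and $b_j=2\pi k/\varphi\geqslant2\pi k$ for all $j$. So if $s$ is supported in $\operatorname{int}K$, then \eqref{const} and the localization of Step 1 give $\norm{Ts}^2\geqslant(4\pi-o(1))k\norm{s}^2$. By \eqref{ims} and Theorem \ref{main}, there are connections with gap at least $(4\pi-o(1))k$ for $g'$.

The volume of $g'$ is at least $(1-\eta')\int_X\om^n/n!$. Normalizing it multiplies the gap by at least $(1-\eta')^{1/n}$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toep}]
The dimension is given by the index theorem. For $\psi\in\ke D_k$ we have $D_k(f\psi)=\cl(df)\psi$, so $\norm{(1-P_k)fP_k}\leqslant(ck)^{-1/2}\norm{df}_\infty$. The product estimate follows from $T_k(fh)-T_k(f)T_k(h)=P_kf(1-P_k)hP_k$. For the norm, apply Lemma \ref{peak} with $r=k^{-1/4}$ at a point where $|f|$ is maximal.
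\end{proof}

\begin{rem}\label{order}
Take $r=2C_n\lambda^{-1/2}$ in Lemma \ref{peak}, and let $P$ be the projection on $\ke D$. Then the trace of $P\,1_UP$ is at least $3/4$. Summing over disjoint balls, we get $\dim\ke D\geqslant c\lambda^n$ for large $\lambda$. Hence every connection on $L^k$ has gap at most $Ck$, where $C$ does not depend on the connection or on $k\geqslant1$.
\end{rem}

\section{Symplectic manifolds}\label{s5}

Theorem \ref{rigid} rests on a characterization of constant fields on $\R^{2n}$.

Let $B$ be a closed real $2$--form on $\R^{2n}$ with bounded measurable coefficients. Solving $dA=B$, $d^*A=0$, we get a primitive $A$ which lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$. Let $\nabla=d-iA$, and let $D$ be its Dirac operator. It is essentially self--adjoint on $\mathcal C_c^\infty$. By \eqref{lich}, its domain consists of the $s\in L^2$ with $\nabla s\in L^2$. Solutions of $D\psi=0$ lie in $W^{2,p}_{\rm loc}$, so they are of class $\mathcal C^1$.

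\begin{proposition}\label{landau}
Assume that $|B|\leqslant1$ almost everywhere, that $D^2\geqslant2$ on odd spinors, and that $\ke D\ne\{0\}$. Then $B$ is constant, $B^n>0$, and $|b_j|=1$ for all $j$.
\end{proposition}

\begin{proof}
The projection on $\ke D$ is $f(D)$ for some $f\in\mathcal C_c^\infty(\R)$. By finite propagation speed it maps compactly supported spinors into
\[
\mathcal K=\big\{\psi\in\ke D\;:\;|x|^m\psi\in L^2\text{ for all }m\geqslant0\big\}.
\]
So $\mathcal K\ne\{0\}$. If $\psi\in\mathcal K$ and $q$ is a polynomial, then $q\psi$ is in the domain of $D$. Hence $q\nabla\psi\in L^2$.

Let $\psi\in\mathcal K$, and write $\cl_j=\cl(dx_j)$ for $1\leqslant j\leqslant2n$. The spinor $\cl_j\psi$ is odd, and $D(\cl_j\psi)=-2\nabla_j\psi$. The gap gives $2\norm{\psi}^2\leqslant4\norm{\nabla_j\psi}^2$. Summing over $j$ and using \eqref{lich}, we get
\[
n\norm{\psi}^2\leqslant\norm{\nabla\psi}^2=\Big(\sum_lb_l\sigma_l\psi,\psi\Big)\leqslant n\norm{\psi}^2 .
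\]
So equality holds for each $j$, and $\cl_j\psi$ is an eigenvector of $D^2$ with eigenvalue $2$. This means that $D\nabla_j\psi=-\cl_j\psi=-D(x_j\psi)$. Therefore the operators $Z_j=\nabla_j+x_j$ preserve $\mathcal K$. So do their commutators $[Z_j,Z_l]=-iB_{jl}$.

We claim that the elements of $\mathcal K$ have no common zero $x_0$. Suppose that all of them are $O(|x-x_0|^m)$ for some $m\geqslant1$. Then so is $\nabla_j\psi=Z_j\psi-x_j\psi$, and integration along rays shows that $\psi=O(|x-x_0|^{m+1})$. Thus at a common zero every $\psi\in\mathcal K$ would vanish to infinite order, which contradicts unique continuation.

Near any point, choose $\psi\in\mathcal K$ without zeros. Since $B_{jl}\psi\in\mathcal K$, the real function $B_{jl}$ is of class $\mathcal C^1$ there, and $0=D(B_{jl}\psi)=\cl(dB_{jl})\psi$. So $B$ is constant. The description of the odd spectrum in Section \ref{s2} now gives $B^n\geqslant0$ and $\min_j|b_j|\geqslant1$. As $|B|\leqslant1$, the proposition follows.
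\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that (b) holds for no $\e_n$. Then for each integer $\nu\geqslant1$ there is a manifold $X_\nu$ carrying connections with arbitrarily large gap $\lambda$, whose curvature $B_\nu$ satisfies $\lambda\geqslant(2-1/\nu)\norm{B_\nu}_\infty$, and such that $(e^{-\Delta/\lambda}B_\nu)^n\leqslant0$ at some point $x_\nu$.

Multiply the metric by $\lambda/2$. The gap becomes $2$, we have $\limsup\norm{B_\nu}_\infty\leqslant1$, and the heat operator becomes $e^{-\Delta/2}$. Use oriented normal coordinates at $x_\nu$. We choose $\lambda$ so large, for each $\nu$, that two conditions hold as $\nu\to\infty$. First, on the ball of radius $\nu$, the metric and the connection on $S\otimes E$ converge to the flat ones. Second, the kernel of $e^{-\Delta/2}$ at $x_\nu$ converges in $L^1$ to the Euclidean heat kernel.

Along a subsequence, $B_\nu$ converges weakly to a closed form $B$ on $\R^{2n}$, and $|B|\leqslant1$ because $|\cdot|$ is a norm. Let $A$ and $D$ be associated with $B$ as above. On any fixed ball, $d$ has a bounded right inverse from closed $L^p$ forms to $W^{1,p}$, which is compact into $\mathcal C^0$ for $p>2n$. So on that ball $B_\nu=d(A+a_\nu)$, with $a_\nu\to0$ uniformly. In the corresponding gauge, the coefficients of the Dirac operator of $X_\nu$ converge uniformly to those of $D$, acting on each component in $E$. Testing on compactly supported spinors, we get $D^2\geqslant2$ on odd spinors.

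Apply Lemma \ref{peak} with a large radius $r$, depending only on $n$, and cut off between the radii $r$ and $2r$. We obtain even spinors $\psi_\nu$ of norm $1$, supported in $\B_{2r}$, whose images under the Dirac operator of $X_\nu$ have norm at most $1/2$. They are bounded in $H^1$ by \eqref{lich}. So for large $\nu$ some nonzero component $\psi$ of $\psi_\nu$ satisfies $\norm{D\psi}\leqslant\norm{\psi}$. The spectrum of $D^2$ lies in $\{0\}\cup[2,+\infty)$, hence $\ke D\ne\{0\}$.

By Proposition \ref{landau}, $B$ is constant and $B^n>0$. Since the $B_\nu$ are uniformly bounded and converge weakly, $(e^{-\Delta/2}B_\nu)(x_\nu)\to B$. This contradicts the choice of $x_\nu$. As $e^{-\Delta/\lambda}$ preserves closed forms, (b) is proved.

If (a) failed for arbitrarily large $\lambda$, the same limit would satisfy $|B|\leqslant2/(2+\eta)<1$. This contradicts Proposition \ref{landau}.
\end{proof}

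\begin{proof}[Proof of Corollary \ref{crit}]
The condition is sufficient by Theorem \ref{rigid}. Conversely, after a small perturbation and a rescaling, a symplectic form is the Chern form of a line bundle $L$. Take an almost K\"ahler metric and the canonical \spin structure. Then $L^k$ has $\norm{B_k}_\infty=2\pi k$, and its gap is at least $4\pi k-C$ by \cite[Theorem 2.5]{MM}.
\end{proof}

\begin{rem}
The connections of Theorem \ref{flex} are not obtained as tensor powers of a fixed connection, and the construction gives no bound on their curvature. The constant $\e_n$ is not effective. We do not determine which manifolds admit both $\lambda_k\geqslant ck$ and $\norm{B_k}_\infty\leqslant Ck$ for some constants $c,C>0$. This range lies between our two theorems.
\end{rem}

\end{document}
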